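# ABSOLUTELY CLOSED NIL-2 GROUPS VIA ABELIAN AMALGAMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Magidin's characterization of the absolutely closed groups in the variety $\mathcal N_2$ of nilpotent groups of class at most two. Both implications come from one construction, which glues an abelian group to a nil-2 group. The description of dominions in $\mathcal N_2$ is proved along the way, without the amalgamation theorem on which it was based.

*Mathematics Subject Classification:* 20E06, 20F18.
*Keywords:* dominion, absolutely closed, amalgam, adjunction of roots, nilpotent.

The purpose of this paper is to simplify the proof of A. Magidin's criterion **[4]** for a group to be absolutely closed in $\mathcal N_2$. The criterion is Theorem 2.8 below.

The proof in **[4]** has two separate halves. Sufficiency rests on the description of dominions in **[5]**, which is deduced there from B. Maier's theorem on strong embeddability of arbitrary nil-2 amalgams **[8]**. It also invokes D. Saracino's theorem on adjunction of roots **[9]**. Necessity is proved by adjoining two roots simultaneously and expanding a general element of the resulting normal subgroup of relations, using T. MacHenry's description of coproducts **[3]**. The later treatments **[6, 7]**, which cover subvarieties of $\mathcal N_2$, retain both the route through general amalgams and this expansion.

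We replace all of these ingredients with one lemma, proved by computing a single commutator in a semidirect product. Two observations make this possible. First, to find a dominion in $K$ there is no need to amalgamate two copies of $K$: it is enough to glue $K$ to its abelianization. Second, the two roots can be adjoined one after the other, and each then accounts for one of the two congruences in the criterion. So the group being glued on is always abelian.

Section 1 fixes notation and proves the gluing lemma. In Section 2 we apply it to roots and to dominions, and prove the theorem. Section 3 records some consequences. Ideas taken from earlier work are identified in the remarks.

## Section 1. Preliminaries

All groups lie in $\mathcal N_2$, and all are written multiplicatively with identity $e$, tensor products included. Maps are group morphisms. We write $[x,y]=x^{-1}y^{-1}xy$, and $G'$ for the commutator subgroup of $G$. Since $G'$ is central, the bracket is bilinear and depends only on its arguments modulo $G'$. In particular,
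$$[x^n,y]=[x,y]^n=[x,y^n].$$

Let $G$ be a subgroup of $K$. Following Isbell **[2]**, the *dominion* $\operatorname{dom}_K(G)$ is the subgroup of those $k\in K$ such that any two maps from $K$ to a group in $\mathcal N_2$ which agree on $G$ also agree at $k$. The group $G$ is *absolutely closed* if $\operatorname{dom}_K(G)=G$ for every $K\in\mathcal N_2$ containing $G$.

We assume only the structure theorem for finitely generated abelian groups and the elementary properties of tensor products of abelian groups.

**Lemma 1.1.** *Let $\iota\colon H\to K$ and $\theta\colon H\to B$ be maps, with $B$ abelian. Put $Q=K/\iota(H)K'$, and write $k\otimes b$ for the element of $Q\otimes B$ determined by $k\in K$ and $b\in B$. There are a group $M\in\mathcal N_2$ and maps $\lambda\colon K\to M$, $\mu\colon B\to M$, whose images generate $M$, such that $\lambda\iota=\mu\theta$ and the following holds. If $k,l\in K$ and $b,c\in B$ satisfy*
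$$\lambda(k)=\mu(b)\,[\lambda(l),\mu(c)],\tag{1.2}$$
*then there are $h\in H$ and finitely many $h_i\in H$, $k_i\in K$ with*
$$b=\theta(h),\qquad k=\iota(h)\prod_i[k_i,\iota(h_i)],\qquad l\otimes c=\prod_i\bigl(k_i\otimes\theta(h_i)\bigr).\tag{1.3}$$

*Proof:* Let $T=Q\otimes B$. By bilinearity, the rule $(kt)^b=kt\,(k\otimes b)$ defines an action of $B$ on $K\times T$ by automorphisms. Let $E$ be the semidirect product. Each element of $E$ is uniquely of the form $bkt$ with $b\in B$, $k\in K$, $t\in T$. The subgroup $T$ is central, and $[k,b]=k\otimes b$.

In particular, $B$ commutes with $K'$ and with $\iota(H)$. The first fact shows that $K'T$ is central. Since $E/K'T$ is abelian, we get $E\in\mathcal N_2$. The second fact shows that $u(h)=\theta(h)^{-1}\iota(h)$ defines a morphism $u\colon H\to E$.

Let $N=u(H)[E,u(H)]$ be the normal closure of $u(H)$, let $M=E/N$, and let $\lambda,\mu$ be the natural maps. Their images generate $M$, and $\lambda\iota=\mu\theta$. Since
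$$[bkt,u(h)]=[k,\iota(h)]\,\bigl(k\otimes\theta(h)\bigr)^{-1},$$
every element of $N$ has the form
$$\theta(h)^{-1}\;\cdot\;\iota(h)\prod_i[k_i,\iota(h_i)]\;\cdot\;\prod_i\bigl(k_i\otimes\theta(h_i)\bigr)^{-1}.$$
Now (1.2) says that $b^{-1}\cdot k\cdot(l\otimes c)^{-1}\in N$. Comparing the components in $B$, $K$ and $T$ gives (1.3). ∎

**Remark 1.4.** The maps $\lambda$ and $\mu$ need not be injective, which is why the lemma requires no embeddability hypothesis. The group $E$ is modelled on MacHenry's tensor description of the second nilpotent product **[3]**, and nilpotent products with amalgamation go back to Wiegold **[10]**. No result of either paper is used here.

## Section 2. Absolutely closed groups

We first take $B$ to be infinite cyclic. This adjoins one root (compare Theorem 2.1 in **[9]**).

**Lemma 2.5.** *Let $x\in G$ and $n>0$. There are a map $\lambda\colon G\to M$ and an element $r\in M$ such that $M=\langle\lambda(G),r\rangle$, $r^n=\lambda(x)$, and for all $z,l\in G$:*

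*(i) If $\lambda(z)=[\lambda(l),r]$, then there are $g\in G$ and $a\in\mathbb Z$ with $z=[g,x]$ and $g^n\equiv x^al\pmod{G'}$.*

*(ii) If $\lambda(z)\in M'$, then $z\in G'$.*

*Proof:* Apply Lemma 1.1 with $K=G$, with $H=B=\langle t\rangle$ infinite cyclic, and with $\iota(t)=x$, $\theta(t)=t^n$. Put $r=\mu(t)$.

The hypothesis of (i) is (1.2) with $k=z$, $b=e$, $c=t$. Since $\theta$ is injective, $h=e$ in (1.3). Write $h_i=t^{m_i}$ and put $g=\prod k_i^{m_i}$. Then (1.3) reads $z=[g,x]$ and $l\otimes t=g^n\otimes t$. As $Q\otimes B\cong Q=G/\langle x\rangle G'$, this proves (i).

By bilinearity, each element of $M'$ has the form $\lambda(z')[\lambda(l),r]$ with $z'\in G'$ and $l\in G$. If this equals $\lambda(z)$, then $z'^{-1}z\in G'$ by (i). This proves (ii). ∎

Next we take $B$ to be the abelianization of $K$. This yields the description of dominions found in **[5]**.

**Lemma 2.6.** *Let $G$ be a subgroup of $K$. Then $\operatorname{dom}_K(G)$ is generated by $G$ and the elements $[r,s]^n$ with $r,s\in K$, $n>0$ and $r^n,s^n\in GK'$.*

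*Proof:* Suppose $f_1,f_2\colon K\to C$ agree on $G$, and $r^n,s^n\in GK'$. Then $f_1(r)^n\equiv f_2(r)^n$ and $f_1(s)^n\equiv f_2(s)^n$ modulo $C'$, so
$$[f_1(r),f_1(s)]^n=[f_2(r),f_1(s)]^n=[f_2(r),f_2(s)]^n.$$
Thus $[r,s]^n$ lies in the dominion.

Conversely, let $k\in\operatorname{dom}_K(G)$, and let $\pi\colon K\to B=K/K'$ be the projection. Apply Lemma 1.1 with $H=G$, with $\iota$ the inclusion, and with $\theta=\pi|_G$, so that $Q=K/GK'$. The maps $\lambda$ and $\mu\pi$ agree on $G$, hence $\lambda(k)=\mu(\pi(k))$. This is (1.2) with $l$ and $c$ trivial. So there are $h,h_i\in G$ and $k_i\in K$ with
$$k=h\prod_i[k_i,h_i],\qquad \prod_i\bigl(k_i\otimes\pi(h_i)\bigr)=e\quad\text{in }Q\otimes B.$$

The second equation follows from finitely many of the defining relations of $Q\otimes B$. It therefore holds in $Q_0\otimes B$ for some finitely generated subgroup $Q_0$ of $Q$ containing the classes of the $k_i$. Decompose $Q_0$ as a direct sum of cyclic groups. Let the $j$-th summand be generated by the class of $r_j\in K$ and have order $n_j$, where $n_j=0$ stands for infinite order.

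Write $k_i\equiv\prod_j r_j^{m_{ij}}\pmod{GK'}$, and put $y_j=\prod_i h_i^{m_{ij}}\in G$. By bilinearity,
$$k\in G\cdot\prod_j[r_j,y_j],\qquad \prod_j\bigl(r_j\otimes\pi(y_j)\bigr)=e\quad\text{in }Q_0\otimes B\cong\bigoplus_j B/B^{n_j}.$$
The last equation says that for each $j$ there is $s_j\in K$ with $y_j\equiv s_j^{n_j}\pmod{K'}$. Hence $[r_j,y_j]=[r_j,s_j]^{n_j}$, with $r_j^{n_j},s_j^{n_j}\in GK'$. This element is trivial if $n_j=0$, and is one of the listed generators otherwise. ∎

**Remark 2.7.** The same commutator powers appear in M. Hartl's computation of the third relative dimension subgroup (Section 2 of **[1]**). He obtains them from the kernel of $Q\otimes(GK'/K')\to Q\otimes(K/K')$, by means of $\operatorname{Tor}(Q,Q)$. The last two paragraphs of the proof above are an elementary form of that step.

We come to the characterization.

**Theorem 2.8.** (Magidin **[4]**) *A group $G\in\mathcal N_2$ is absolutely closed if and only if, for every $x,y\in G$ and every $n>0$, at least one of the following is true:*

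(2.9) *For some $g_1,g_2\in G$ and $a,b,c\in\mathbb Z$,*
$$g_1^n\equiv x^ay^b,\quad g_2^n\equiv x^by^c\pmod{G'},\qquad\text{and}\qquad[g_1,x][g_2,y]\ne e.$$

(2.10) *For some $g_1,g_2\in G$ and $a,b,c\in\mathbb Z$,*
$$g_1^n\equiv x^ay^b,\quad g_2^n\equiv x^{b+1}y^c\pmod{G'}.$$

*Proof:* The congruences in the two conditions are the cases $j=0$ and $j=1$ of
$$g_1^n\equiv x^ay^b,\qquad g_2^n\equiv x^{b+j}y^c\pmod{G'}.\tag{2.11}$$

*Sufficiency.* Let $K$ contain $G$. Let $r,s\in K$, $x,y\in G$ and $n>0$ satisfy $r^n\equiv x$ and $s^n\equiv y$ modulo $K'$. By Lemma 2.6, it is enough to show that $[r,s]^n\in G$. Every solution of (2.11) satisfies
$$[g_1,x][g_2,y]=[g_1^n,r][g_2^n,s]=[s,r]^{nb}\,[r,s]^{n(b+j)}=[r,s]^{nj}.$$
Taking $j=0$ shows that (2.9) is false. So (2.10) is true, and taking $j=1$ gives $[r,s]^n=[g_1,x][g_2,y]\in G$.

*Necessity.* Suppose that (2.9) and (2.10) both fail for some $x$, $y$ and $n$. Lemma 2.5, applied to $x\in G$, gives a map $G\to L$ and an element $r\in L$. By part (i) with $l=e$, each element of the kernel has the form $[g_1,x]$ with $g_1^n\equiv x^a\pmod{G'}$. Such an element is trivial, because (2.9) fails with $g_2=e$ and $b=c=0$. We may therefore write
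$$L=\langle G,r\rangle,\qquad r^n=x,\qquad G\cap L'=G',$$
where the last equality is part (ii).

Now apply Lemma 2.5 to $y\in L$. This gives a map $\lambda\colon L\to K$ and $s\in K$ with $s^n=\lambda(y)$. Put $w=[r,y]\in L$. By Lemma 2.6, $\lambda(w)=[\lambda(r),s]^n$ lies in the dominion of $\lambda(G)$ in $K$.

We claim that *if $z\in G$, $j\in\mathbb Z$ and $\lambda(z)=\lambda(w)^j$, then (2.11) has a solution with $z=[g_1,x][g_2,y]$.*

Indeed, Lemma 2.5(i) for the root $s$, with $l=e$, gives $k\in L$ and $c\in\mathbb Z$ such that
$$zw^{-j}=[k,y],\qquad k^n\equiv y^c\pmod{L'}.$$
Since $L=\langle G,r\rangle$, we can choose $g_2\in G$ and $b\in\mathbb Z$ with $k\equiv g_2r^{-(b+j)}\pmod{L'}$. The congruence becomes $g_2^n\equiv x^{b+j}y^c$, and this holds modulo $G\cap L'=G'$. The equation becomes $zw^{-j}=[g_2,y]w^{-b-j}$, that is,
$$z\,[g_2,y]^{-1}=[y^b,r].$$
The left side lies in $G$. By Lemma 2.5(i) for the root $r$, with $l=y^b$, it equals $[g_1,x]$ for some $g_1\in G$ and $a\in\mathbb Z$ with $g_1^n\equiv x^ay^b\pmod{G'}$. This proves the claim.

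Since (2.9) fails, the claim with $j=0$ shows that $\lambda$ is injective on $G$. Since (2.10) fails, the claim with $j=1$ shows that $\lambda(w)\notin\lambda(G)$. Thus $\lambda(G)$ is a copy of $G$ which is smaller than its dominion in $K$, and $G$ is not absolutely closed. ∎

**Remark 2.12.** The plan of adjoining roots of $x$ and $y$, and using the $n$-th power of their commutator as a witness, is that of **[4]**, where it is adapted from **[9]**. The identity $[g_1,x][g_2,y]=[r,s]^{nj}$ is also Magidin's. It is obtained by a longer expansion in **[4]** for $j=1$, and in **[6, 7]** for all $j$.

## Section 3. Consequences and applications

The proof of Lemma 2.6 used only one pair of maps, and so it gives slightly more than was stated.

**Corollary 3.13.** *For every subgroup $G$ of $K$, the dominion $\operatorname{dom}_K(G)$ is the equalizer of two maps from $K$ to a group in $\mathcal N_2$, one of which has abelian image.*

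*Proof:* In the proof of Lemma 2.6, the equalizer of $\lambda$ and $\mu\pi$ contains the dominion. Each element of this equalizer was shown to be a product of elements of the dominion. ∎

We also recover the case of Saracino's theorem (Theorem 2.1 in **[9]**) which explains condition (2.9).

**Corollary 3.14.** *Let $x,y\in G$ and $n>0$. Some group in $\mathcal N_2$ containing $G$ has $n$-th roots of both $x$ and $y$ if and only if (2.9) fails.*

*Proof:* If the roots exist, the computation in the proof of sufficiency, with $j=0$, rules out (2.9). Conversely, the proof of necessity used only the failure of (2.9) to embed $G$ in $K$. ∎

Finally, we derive the classification of the absolutely closed abelian groups. It appears in **[4]**, where it is credited to a suggestion of G. Bergman. We write $G^n$ for the subgroup generated by the $n$-th powers.

**Corollary 3.15.** *If $G/G^pG'$ is cyclic for every prime $p$, then $G$ is absolutely closed. For abelian $G$ the converse holds.*

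*Proof:* Let $V=G/G^nG'$. Condition (2.10) says that $x^ay^b=x^{b+1}y^c=e$ in $V$ for some integers $a,b,c$.

Under the hypothesis, each of the finitely many primary components of $V$ is cyclic, since an element which generates an abelian group modulo $p$-th powers also generates it modulo $p^m$-th powers for every $m$. So $V$ is cyclic. Taking for $t$ a suitable power of a generator, we may write $x=t^i$ and $y=t^j$ in $V$, with $i$ and $j$ coprime. Choose integers with $\alpha i+\beta j=1$. Then $a=\alpha j$, $b=-\alpha i$, $c=-\beta i$ satisfy (2.10).

Conversely, let $G$ be abelian with $G/G^p$ not cyclic. Take $n=p$, and take $x,y$ linearly independent modulo $G^p$. Then (2.9) fails because $G$ is abelian, and (2.10) fails because it would force $p$ to divide both $b$ and $b+1$. ∎
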